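\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}
\providecommand{\abs}[1]{\lvert#1\rvert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Two dimension theorems near $3$]
{A short proof of two dimension theorems for the Lagrange and Markov spectra near $3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moreira and Villamil proved that, near $3$ and outside a subset of smaller dimension, every $t$ in the Lagrange spectrum $\mathcal{L}$ has the following property: the irrationals with Lagrange value exactly $t$ have the same Hausdorff dimension as those with Lagrange value at most $t$. They showed that this dimension increases strictly along these values of $t$, and they bounded the dimension of $\mathcal{M}\setminus\mathcal{L}$ near $3$, where $\mathcal{M}$ is the Markov spectrum. We give a short proof of these results. The renormalization of words and the case analysis of the original argument are replaced by one lemma on minimal non-Sturmian words and a comparison of two periods.
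\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{The Lagrange spectrum}

The \emph{Lagrange value} $\ell(x)$ of an irrational number $x$ is the supremum of the $k>0$ for which $\abs{x-p/q}<1/(kq^2)$ has infinitely many rational solutions $p/q$. The finite Lagrange values form the \emph{Lagrange spectrum} $\mathcal{L}$. For a sequence $\omega=(\omega_j)_{j\in\mathbb{Z}}$ of positive integers, put
$$\lambda_j(\omega)=[\omega_j;\omega_{j+1},\omega_{j+2},\dots]+[0;\omega_{j-1},\omega_{j-2},\dots].$$
Perron's formula states that $\ell([0;\omega_1,\omega_2,\dots])=\limsup_{j\to+\infty}\lambda_j(\omega)$.

\subsection{The Markov spectrum}

The \emph{Markov value} of $\omega$ is $m(\omega)=\sup_{j\in\mathbb{Z}}\lambda_j(\omega)$, and the finite Markov values form the \emph{Markov spectrum} $\mathcal{M}$. The classical theory of both sets is presented in \cite{Bombi} and \cite{CF}.

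\subsection{Structure of the spectra near $3$}

One has $\mathcal{L}\subset\mathcal{M}$, and by Markov's theorem the two sets agree below $3$. Write $HD$ for Hausdorff dimension and set
$$d(t)=HD(\mathcal{L}\cap(-\infty,t)),\qquad D(t)=HD(\ell^{-1}(-\infty,t)).$$
Moreira \cite{M3} proved that $D$ is continuous and that $d=\min\{1,2D\}$. The function $d$ reaches $1$ at $t_1=3.334384\dots$ \cite{MMPV}. Its behavior at $3$ was determined by Erazo, Guti\'errez-Romo, Moreira and Roma\~na \cite[Theorem 1.2]{ERMR}. After expanding the Lambert function, their formula gives, as $\rho\to0^+$,
\begin{equation}\label{asym}
D(3+\rho)=\frac12 d(3+\rho)=\frac{\log\abs{\log\rho}-\log\log\abs{\log\rho}+O(1)}{\abs{\log\rho}}.
\end{equation}
It is shown in \cite{ELMMV} that $HD((\mathcal{M}\setminus\mathcal{L})\cap(3,3+\rho))$ has a lower bound of the same form.

The equality $HD(\ell^{-1}(t))=D(t)$ was established in \cite{GC} on the closure of the interior of $\mathcal{L}$, and in \cite{EJM} on the part of the derived set $\mathcal{L}'$ that lies in certain explicit intervals. In \cite{C2} the set where it holds is identified, up to a countable set, in terms of $D$.

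\subsection{The main theorems}

Our purpose is to give a short proof of the next two theorems, which are due to Moreira and Villamil \cite{MV}.

\begin{theorem}\label{teo1}
There are a decreasing sequence $a_r\to3$, with $a_1<t_1$ and $d(a_{r+1})<d(a_r)$, and sets $\mathcal{B}_r\subset(a_{r+1},a_r)\cap\mathcal{L}$ such that, for every $r$,
\begin{itemize}
\item $HD(((a_{r+1},a_r)\cap\mathcal{L})\setminus\mathcal{B}_r)<d(a_{r+1})$,
\item $D(t)=HD(\ell^{-1}(t))$ for $t\in\mathcal{B}_r$,
\item $HD(\mathcal{B}_r)=HD((a_{r+1},a_r)\cap\mathcal{L})$,
\item $D$ is strictly increasing on $\mathcal{B}_r$,
\item $\mathcal{B}_r\subset\mathcal{L}'$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{teo2}
For some $C>0$ and all small $\rho>0$,
$$HD((\mathcal{M}\setminus\mathcal{L})\cap(-\infty,3+\rho))\leq\frac{\log\abs{\log\rho}-\log\log\abs{\log\rho}+C}{\abs{\log\rho}}.$$
\end{theorem}

We deduce both from a statement about one explicit set. Call a sequence in $\{1,2\}^{\mathbb{Z}}$ \emph{homoclinic} if it has finitely many $2$'s, and let $\mathcal{H}$ be the closure of the set of Markov values of homoclinic sequences.

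\begin{theorem}\label{teo3}
Let $C_0=350$. If $\rho>0$ is small and $J=(3,3+\rho)$, then:
\begin{enumerate}
\item[(i)] $HD((\mathcal{M}\setminus\mathcal{H})\cap J)\leq D(3+\rho)+C_0/\abs{\log\rho}$;
\item[(ii)] $HD((\mathcal{L}\setminus\mathcal{H})\cap J)\leq 2C_0/\abs{\log\rho}$;
\item[(iii)] $HD(\ell^{-1}(t))=D(t)>0$ for $t\in\mathcal{H}\cap J$, and so $\mathcal{H}\cap J\subset\mathcal{L}$;
\item[(iv)] $D(t)<D(t')$ whenever $t<t'$ belong to $J$ and $(t,t')$ meets $\mathcal{H}$.
\end{enumerate}
\end{theorem}

The general plan is that of \cite{MV}. Among the sequences with Markov value up to $3+\rho$, those that cannot be connected with $\overline{1}=\dots111\dots$ bifurcate rarely, and so have dimension $O(1/\abs{\log\rho})$. Most of \cite{MV} is devoted to this estimate. It is obtained there from Farey words, the renormalization algorithm of \cite{ERMR}, six connection schemes, and a case analysis of the digits forced after a bifurcation.

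We never determine those digits. We show that two bifurcations give a connection with $\overline{1}$ unless they are preceded by a minimal non-Sturmian word of critical size. The interior of such a word has a short period, which its first digit breaks. Sixteen nearby bifurcations would give two such words, one starting inside the other, and this is impossible. Sections \ref{straight}--\ref{dimension} carry this out from first principles. Moreira's theorem and \eqref{asym}, which \cite{MV} also takes as inputs, are used only in Section \ref{proofs}.

Several ingredients have earlier sources. Bounding a continuation by two others that enclose it is a device from \cite{MM}, \cite{MMPV} and \cite{GC}. The cuts of Section \ref{cuts} come from \cite{Bombi} and \cite{ERMR}. Lemma \ref{descent} is a local form of the equivalence between Markov's condition and balance \cite{Re}. It plays the role of the estimate of \cite{ERMR} for words $\alpha\alpha\dots\beta\beta$, and its periodicity statement reflects Fici's description of the minimal unbalanced words \cite[Theorem 5.1]{Fici}. Section \ref{proofs} adapts arguments of \cite{GC} and \cite{MV} to subshifts.

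\section{Preliminaries}

\subsection{Continued fractions}

If $m(\omega)<3.5$, then all the terms of $\omega$ are at most $3$. Hence $\lambda_j(\omega)>\omega_j+\frac12$, and no term equals $3$. Likewise, if $\ell(x)<3.5$, then the partial quotients of $x$ are eventually $1$ or $2$. From now on, words and sequences are made of the \emph{digits} $1$ and $2$.

A finite word $w$ has $\abs{w}$ digits, its transpose is $w^*$, and $q(w)$ is the denominator of $[0;w]$. We write $\omega_{[i,j)}=\omega_i\dots\omega_{j-1}$. The usual identities for continuants give $q(w^*)=q(w)$ and
\begin{equation}\label{cont}
q(u)q(v)\leq q(uv)\leq2q(u)q(v),\qquad 2^{(\abs{w}-1)/2}\leq q(w)\leq3^{\abs{w}}.
\end{equation}
Any two continued fractions $[0;w,\dots]$, finite or infinite, differ by at most $q(w)^{-2}$. If $w$ is the longest common prefix of two distinct infinite words $X$ and $Y$, we also have
\begin{equation}\label{gap}
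\abs{[0;X]-[0;Y]}\geq q(w)^{-2}/20.
\end{equation}
Indeed, $[0;Z]\in(\frac13,\frac34)$ for every infinite word $Z$. So the difference is $(\xi-\xi')/((\xi q+q')(\xi' q+q'))$ with $\frac73<\xi<3$, $1<\xi'<\frac74$ and $0\leq q'\leq q=q(w)$.

We order infinite words $X$ by the value of $[0;X]$. This is the alternating lexicographic order, so a comparison is decided at the first place where the words differ.

\subsection{Cuts}\label{cuts}

The bounds $\frac13<[0;Z]<\frac34$ show that $\lambda_j<3$ at a digit $1$ and at the middle of $222$. They also give $\lambda_j>2+\frac87$ at the middle of $121$, and $\lambda_j>2+\frac7{10}+\frac4{11}$ at the second digit of $2212$. Thus a sequence with $m(\omega)\leq3.06$ contains neither $121$ nor $212$.

A \emph{cut} of $\omega$ is a way of writing $\omega$ or $\omega^*$ as $X^*22|11Y$, where $X$ and $Y$ are right-infinite words. Since $[2;2,X]+[0;1,1,X]=3$, the value of $\lambda_j$ at the $2$ next to the bar is
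$$3+[0;1,1,Y]-[0;1,1,X].$$
The cut is \emph{bad} if this value exceeds $3$. When $X\neq Y$, we call their longest common prefix $w$ the \emph{mirror word} of the cut. If $x'$ is the digit that follows $w$ in $X$, then the cut is bad exactly when
\begin{equation}\label{bad}
\abs{w}\text{ is even and }x'=2,\qquad\text{or}\qquad\abs{w}\text{ is odd and }x'=1.
\end{equation}
In particular, exchanging the digits $1$ and $2$ throughout $\omega$, which also exchanges the roles of $X$ and $Y$, sends bad cuts to bad cuts. By \eqref{gap} and $q(11w)\leq4q(w)$, a bad cut with mirror word $w$ forces
\begin{equation}\label{size}
m(\omega)\geq3+q(w)^{-2}/320.
\end{equation}

\subsection{Sets of finite type}\label{finite}

For $s>3$ and $N\geq1$, define
\begin{gather*}
\lambda^N_j(\omega)=[\omega_j;\omega_{j+1},\dots,\omega_{j+N}]+[0;\omega_{j-1},\dots,\omega_{j-N}],\\
\Omega(s,N)=\{\omega\in\{1,2\}^{\mathbb{Z}}:\lambda^N_j(\omega)\leq s\text{ for all }j\}.
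\end{gather*}
This set is invariant under shifts and transposition. With $\epsilon_N=2^{2-N}$ we have $\abs{\lambda_j^N-\lambda_j}\leq\epsilon_N$. So $\Omega(s,N)$ contains every sequence with $m\leq s-\epsilon_N$, and all its elements have $m\leq s+\epsilon_N$.

Form the graph whose vertices and edges are the words of length $2N$ and $2N+1$ occurring in $\Omega(s,N)$, each edge going from its prefix to its suffix. The elements of $\Omega(s,N)$ are the bi-infinite paths, and every finite path extends to one. A \emph{component} is the set of bi-infinite paths in a strongly connected component of the graph, when this set is nonempty. The \emph{main component} $\Omega_1(s,N)$ is the one through the vertex $\mathbf{1}=1^{2N}$. It is invariant under transposition, and it is mixing because there is a loop at $\mathbf{1}$.

\begin{definition}
A vertex is \emph{trapped} if no path leads from it to $\mathbf{1}$.
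\end{definition}

The successors of a trapped vertex are trapped. If $\Gamma$ is a component other than the main one, then either $\Gamma$ or $\Gamma^*$ has only trapped vertices.

For a set $\Gamma$ of sequences, let $K(\Gamma)=\{[0;\omega_1,\omega_2,\dots]:\omega\in\Gamma\}$. We denote the Gauss map by $G$.

\begin{lemma}\label{tail}
If $x\in(0,1)$ and $\ell(x)+\epsilon_N<s<3.5$, then $G^k(x)\in K(\Gamma)$ for some $k$ and some component $\Gamma$ of $\Omega(s,N)$.
\end{lemma}

\begin{proof}
From some point on, each block of $2N+1$ partial quotients of $x$ satisfies the inequality defining $\Omega(s,N)$ and recurs infinitely often. These blocks are edges of one strongly connected component.
\end{proof}

\subsection{Standard facts about dimension}

We write $\overline{\dim}_B$ for upper box dimension. The product inequality \cite[Chapter 7]{Fal} gives $HD(A+B)\leq\overline{\dim}_B(A)+HD(B)$ for $A,B\subset\mathbb{R}$ with $A$ bounded.

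\begin{lemma}\label{strict}
If $\Gamma\subsetneq\Gamma'$ are mixing subshifts of finite type of $\{1,2\}^{\mathbb{Z}}$, then $HD(K(\Gamma))<HD(K(\Gamma'))$.
\end{lemma}

\begin{proof}
By Bowen's formula \cite{PU}, each dimension is the number $\theta$ at which the pressure of $-\theta\log\abs{G'}$ on the subshift vanishes. If the two numbers were equal, an equilibrium state on $\Gamma$ would also be one on $\Gamma'$. But a H\"older potential on a mixing subshift of finite type has a unique equilibrium state, and that state has full support \cite[Chapter 1]{Bowen}.
\end{proof}

\begin{lemma}\label{delete}
Let $E\subset\mathbb{N}$ have density zero, and let $\Phi$ be the map that deletes the partial quotients in the positions of $E$. Then $HD(\Phi(A))\leq HD(A)$ for all $A\subset K(\{1,2\}^{\mathbb{Z}})$.
\end{lemma}

\begin{proof}
By \eqref{cont}, deleting one digit divides $q$ by at most $8$. If the expansions of $x$ and $y$ have longest common prefix $w$, those of $\Phi(x)$ and $\Phi(y)$ therefore share a prefix $w'$ with $q(w')\geq8^{-o(\abs{w})}q(w)=q(w)^{1-o(1)}$. By \eqref{gap}, $\Phi$ is H\"older with every exponent less than $1$.
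\end{proof}

\section{Mechanical sequences and the main component}\label{straight}

We call $a=22$ and $b=11$ \emph{letters}. Given $\alpha\in[0,1]$ and $\beta\in\mathbb{R}$, take the bi-infinite sequence whose $i$th letter is $a$ if $\lfloor\alpha i+\beta\rfloor-\lfloor\alpha(i-1)+\beta\rfloor=1$, and $b$ otherwise. Written in digits, with any origin, it is a \emph{mechanical sequence} of slope $\alpha$. A finite word is \emph{straight} if it occurs in a mechanical sequence.

Let $U=U_1\dots U_L$ be a word of $L$ letters, and let $U^\circ$ be $U$ without its first and last digits. For a slope $\alpha\in\mathbb{R}$, the \emph{gain} of $U$ is its number of letters $a$ minus $\alpha L$. Let $h_\alpha(i)$ be the gain of $U_1\dots U_i$, for $0\leq i\leq L$. A pair $i<j$ is a \emph{rise} if $h_\alpha(j)-h_\alpha(i)\geq1$, and a \emph{fall} if $h_\alpha(j)-h_\alpha(i)\leq-1$. A triple $(i,j,k)$ is a \emph{peak} if $i<j$ is a rise and $j<k$ is a fall. It is a \emph{valley} if $i<j$ is a fall and $j<k$ is a rise.

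\begin{lemma}\label{bend}
The following are equivalent: $U$ is not straight; $U^\circ$ is not straight; $U$ has a peak or a valley for some slope.
\end{lemma}

\begin{proof}
All three fail for a power of one letter. Otherwise $U^\circ$ contains $12$ or $21$, which marks a boundary between letters. So any occurrence of $U^\circ$ in a mechanical sequence comes from an occurrence of $U$ as a block of letters. Such an occurrence exists with slope $\alpha$ if and only if $h_\alpha(i)+\alpha i=\lfloor\alpha i+\beta\rfloor$ for some $\beta$ and all $i$, that is, if and only if $\max h_\alpha-\min h_\alpha<1$. Thus the first two conditions both say that every $\alpha\in[0,1]$ has a rise or a fall.

Rises persist when $\alpha$ decreases and falls persist when $\alpha$ increases, so the third condition implies the others. Conversely, the slopes with a rise form a closed set that misses $1$, and those with a fall form a closed set that misses $0$. If these sets cover $[0,1]$, some $\alpha$ has both a rise $i<j$ and a fall $i'<j'$. Let $h_\alpha$ be maximal at $M$. If $M<i$, then $(M,i,j)$ is a valley. If $M>j'$, then $(i',j',M)$ is a valley. Otherwise $(i,M,j')$ is a peak.
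\end{proof}

Exchanging the two digits and replacing $\alpha$ by $1-\alpha$ changes the sign of $h_\alpha$. So the exchange turns valleys into peaks and preserves straightness.

\begin{lemma}\label{mech}
Every mechanical sequence has Markov value at most $3$, and belongs to $\Omega_1(s,N)$ whenever $3+\epsilon_N\leq s$.
\end{lemma}

\begin{proof}
In a sequence of letters, every $2$ is the middle of $222$ or is next to the bar of a cut. By \eqref{bad}, a bad cut gives a block of letters $aw^*abwb$ or its transpose. For the slope at which $awb$ has gain $0$, the halves $aw^*a$ and $bwb$ have gains $1$ and $-1$. So such a block is not straight, and the first assertion follows.

Mechanical sequences of the same slope $\alpha$ have the same factors, and each factor recurs with bounded gaps \cite[Chapter 2]{Lo}. Hence they all lie in one component $\Gamma_\alpha$ of $\Omega(s,N)$. Choose $\beta$ with $\alpha i+\beta\notin\mathbb{Z}$ for $0\leq i\leq N$. Then the letters in positions $1,\dots,N$, which form a vertex, do not change when $\alpha$ moves slightly. So $\Gamma_\alpha$ is locally constant on $[0,1]$, and therefore equals $\Gamma_0=\Omega_1(s,N)$.
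\end{proof}

\section{A result about cuts and finite words}

An \emph{obstruction} is a word that is not straight but whose proper factors are straight. If we write it as $xzy$ with $x$ and $y$ digits, then $z$ is its \emph{interior}. For instance, the \emph{odd runs} $2\,1^{2k+1}2$ and $1\,2^{2k+1}1$ are obstructions.

\begin{lemma}\label{descent}
Let $\omega\in\{1,2\}^{\mathbb{Z}}$ contain neither $121$ nor $212$, and let $xzy$ be an obstruction occurring in $\omega$. Then $z=z'v$, with $z'$ nonempty, in such a way that
\begin{enumerate}
\item[(a)] $z$ has period $\abs{z'}$, and the last digit of $z'$ is not $x$;
\item[(b)] $\omega$ has a bad cut whose mirror word is a factor of $v$ or of $v^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
We argue by induction on $\abs{z}$. We are free to exchange the two digits throughout $\omega$. We first define $z'$ and $v$ and check (a), in two cases.

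\textbf{i)} \emph{The word $xzy$ contains an odd run.} By minimality it is that run, say $2\,1^{2k+1}2$. As $212$ and $121$ do not occur, $k\geq1$ and the run is preceded by another $2$. Take $z'=11$ and $v=1^{2k-1}$.

\textbf{ii)} \emph{It contains no odd run.} Then it becomes a word of letters after doubling its first or last digit where necessary. Let $U=U_1\dots U_L$ be a shortest block of these letters that is not straight. By Lemma \ref{bend}, $xzy=U^\circ$, and we may assume that $U$ has a peak for some slope $\alpha_0$. By minimality, every peak of $U$, for any slope, has the form $(0,j,L)$.

Increase the slope from $\alpha_0$ until it reaches a value $\alpha$ for which $h=h_\alpha$ has maximum exactly $1$. Let $p$ be the first index with $h(p)=1$. The fall of the original peak persists, so $h(L)\leq0$. Hence $(0,p,L)$ is a peak, and $0<\alpha<1$. Moreover,
\begin{equation}\label{strip}
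0<h(i)\leq1\qquad\text{for }0<i<L,
\end{equation}
since otherwise $(i,p,L)$ or $(0,p,i)$ would be a peak. The function $h$ goes up by $1-\alpha$ at each $a$ and down by $\alpha$ at each $b$. Therefore
$$2\leq p\leq L-2,\qquad U_1=U_p=a,\qquad U_{p+1}=U_L=b.$$
As $h(p)=1$, the number $\alpha p$ is an integer, and so is $h(i+p)-h(i)$. By \eqref{strip}, this difference vanishes when $0<i<L-p$. Thus $z=U_2\dots U_{L-1}$ has a period of $p$ letters. Take $z'=U_2\dots U_{p+1}$ and $v=U_{p+2}\dots U_{L-1}$.

We turn to (b). In both cases $z'$ ends with the $11$ of a cut $\omega=X^*22|11Y$, and $Y$ begins with $vy$. Also, $y=1$ if $\abs{v}$ is even and $y=2$ if $\abs{v}$ is odd. Let $w$ be the longest common prefix of $X$ and $v$, and let $x'$ and $y'$ be the digits that follow $w$ in $X$ and in $Y$. If $w\neq v$ then $y'\neq x'$, and if $w=v$ then $y'=y$. So if $w$ and $x'$ satisfy \eqref{bad}, then $x'\neq y'$ in either event, and this cut is bad with mirror word $w$.

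If they do not, we claim that the factor $x'w^*2$ of $\omega$ is not straight. It then contains an obstruction whose interior is a factor of $w^*$, and (b) follows from the induction hypothesis.

Suppose that $\abs{w}$ is odd and $x'=2$. Then $w$ ends with an odd number of $1$'s. This is clear in case i). In case ii) we have $w\neq v$, so $y'=1$ and $w$ ends in the middle of a letter $b$. Hence $2w^*2$ begins with an odd run.

Suppose that $\abs{w}$ is even and $x'=1$. This is possible only in case ii). Write $bw=U_{p+1}\dots U_{k-1}$. Either $k=L$ or $U_k=a$. The gain of $bw^*a$ is
$$h(k-1)-h(p)+(1-\alpha)=h(k-1)-\alpha,$$
which equals $h(L)$ or $h(k)-1$, respectively, and so is at most $0$. Both $bw^*a$ and $U_1\dots U_p$ are words of letters that become suffixes of $X^*22$ when their first digit is removed. So one of them is a suffix of the other. By the choice of $p$, every block $U_i\dots U_p$ has positive gain. It follows that $bw^*a=VU_1\dots U_p$ for a word $V$ of gain at most $-1$. This is a valley, so $(bw^*a)^\circ=1w^*2$ is not straight.
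\end{proof}

\section{Dimension of the sequences that do not connect with $\overline{1}$}\label{dimension}

Let $T(s,N)$ be the set of numbers $[0;\omega_1,\omega_2,\dots]$ such that $\omega\in\Omega(s,N)$ and the vertex $\omega_1\dots\omega_{2N}$ is trapped. The next result takes the place of \cite[Proposition 5.1]{MV}.

\begin{proposition}\label{fundamental}
Let $s=3+\rho$, where $\rho>0$ is so small that $n=\lfloor\abs{\log\rho}/22\rfloor\geq23$, and let $\epsilon_N\leq\rho/2$. Then $T(s,N)$ has upper box dimension at most $C_0/\abs{\log\rho}$. The same holds for $K(\Gamma)$, for every component $\Gamma\neq\Omega_1(s,N)$ of $\Omega(s,N)$.
\end{proposition}

In this section we write $\Omega=\Omega(s,N)$ and $Q=\rho^{-1/2}$, so that $Q\geq3^{10n}$. Fix $\omega\in\Omega$ such that the vertex $\omega_{[j-2N,j)}$ is trapped for all $j\geq1$. Call $j\geq1$ a \emph{bifurcation} if this vertex has two outgoing edges. Let $i(j)$ be the largest $i<j$ with $q(\omega_{[i,j)})\geq2Q$. By \eqref{cont},
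\begin{equation}\label{window}
2Q\leq q(\omega_{[i(j),j)})<8Q.
\end{equation}

\subsection{The connection lemma}

\begin{lemma}\label{escape}
If $j<j'$ are bifurcations, then for some digit $c$ the word $\omega_{[i(j),j')}c$ occurs in $\Omega$ and is not straight.
\end{lemma}

\begin{proof}
The past $\dots\omega_{j-2}\omega_{j-1}$ has three continuations $Z_0,Z_1,Z_2$ in $\Omega$, where $Z_0$ does not begin with $\omega_j$, and $Z_c$ begins with $\omega_{[j,j')}c$ for $c=1,2$. The word $Z_0$ is the least or the greatest of the three. Choose $c$ so that $Z_c$ is the middle one. Then every infinite word beginning with $\omega_{[j,j')}c$ lies between $Z_0$ and $Z_{3-c}$.

Put $i=i(j)$, and suppose that a mechanical sequence $\mu$ carries $\omega_{[i,j')}c$ in positions $i,\dots,j'$. Consider
$$\omega'=\dots\omega_{i-2}\,\omega_{i-1}\,\mu_i\,\mu_{i+1}\dots$$
For $l<j$, with the digits before position $j$ fixed, $\lambda^N_l$ is a monotone function of the continuation. Comparison with $Z_0$ and $Z_{3-c}$ gives $\lambda_l^N(\omega')\leq s$. For $l\geq j$, Lemma \ref{mech} and \eqref{window} give
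$$\lambda^N_l(\omega')\leq\lambda_l(\mu)+q(\omega_{[i,j)})^{-2}+\epsilon_N\leq3+\frac\rho4+\frac\rho2<s.$$
So $\omega'\in\Omega$. This path leads from the trapped vertex $\omega_{[j-2N,j)}$ to vertices of $\mu$, which belong to the main component by Lemma \ref{mech}. This is a contradiction.
\end{proof}

\subsection{End of the proof of Proposition \ref{fundamental}}

Let $j<j'$ be bifurcations in $[1,n]$. The word of Lemma \ref{escape} contains an obstruction, say in positions $e,\dots,k$, where $i(j)\leq e<k\leq j'$. Its first digit is $\omega_e$ and its interior is $z=\omega_{[e+1,k)}$. It occurs in a sequence with Markov value at most $3+2\rho<3.06$. By \eqref{size}, the mirror word of any bad cut of that sequence has $q(w)\geq Q/26$. Lemma \ref{descent} and \eqref{cont} therefore give an integer $p=\abs{z'}\geq1$ such that
\begin{equation}\label{period}
z\text{ has period }p,\qquad\omega_{e+p}\neq\omega_e,\qquad q(z)\geq2^{(p-1)/2}Q/26.
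\end{equation}
The last inequality has three consequences.
\begin{itemize}
\item Since $q(z)\leq q(\omega_{[i(j),j')})\leq16Q\cdot3^n$, we have $2^{(p-1)/2}\leq416\cdot3^n<4^n$. So $p\leq4n$.
\item Since $3^{\abs{z}}\geq Q/26\geq3^{10n-3}$ and $k\leq n$, we have $e\leq2-9n$.
\item If $k<j$, then $q(z)q(\omega_{[k,j)})<8Q$, so $2^{(j-k-1)/2}<208$ and $j-k\leq16$. In any case $k\geq-15$.
\end{itemize}

We claim that $[1,n]$ contains at most $15$ bifurcations. If not, there are bifurcations $j_1<j_1'<j_2<j_2'$ in $[1,n]$ with $j_2-j_1'\geq13$. Let $e_\nu,k_\nu,z_\nu,p_\nu$ be the data of the pair $j_\nu<j_\nu'$, for $\nu=1,2$. Then
$$q(\omega_{[e_1+1,j_2)})\geq q(z_1)\,q(\omega_{[j_1',j_2)})\geq2^6Q/26>2Q,$$
so $e_1<i(j_2)\leq e_2$. Also
$$e_2+p_1+p_2\leq2-n<\min\{k_1,k_2\}.$$
We may thus apply the period of $z_1$, then that of $z_2$, and then that of $z_1$ again:
$$\omega_{e_2}=\omega_{e_2+p_1}=\omega_{e_2+p_1+p_2}=\omega_{e_2+p_2}.$$
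This contradicts \eqref{period} and proves the claim.

The claim holds for every $\omega$ as above, so at most $2^{15}$ paths of length $n$ leave a trapped vertex. Hence at most $2^{2N+15r}$ words of length $2N+rn$ occur in $\Omega$ and begin with a trapped vertex. Each determines an interval of length at most $2^{-rn}$. Therefore
$$\overline{\dim}_B\,T(s,N)\leq15/n\leq C_0/\abs{\log\rho}.$$
If $\Gamma$ is a component other than the main one, the same count applies to $\Gamma$ or to $\Gamma^*$, and these two have equally many factors of each length. \qed

\section{Proof of the main theorems}\label{proofs}

\subsection{Proof of Theorem \ref{teo3}}

Take $\rho$ small enough for Proposition \ref{fundamental}. By \eqref{asym} we may also assume that
\begin{equation}\label{big}
D(t)>C_0/\abs{\log(t-3)}\qquad\text{for all }t\in J.
\end{equation}

\emph{Proof of} (i) \emph{and} (ii). Let $t\in(\mathcal{M}\setminus\mathcal{H})\cap J$. As $\mathcal{H}$ is closed, there are a rational $s\in J$ and an $N$ with
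$$t+2\epsilon_N<s\qquad\text{and}\qquad[t-\epsilon_N,s+\epsilon_N]\cap\mathcal{H}=\emptyset.$$
By compactness, there is a sequence $\omega$ with $\lambda_0(\omega)=m(\omega)=t$. Any such sequence lies in $\Omega(s,N)$, and one of the vertices $\omega_1\dots\omega_{2N}$ and $\omega_{-1}\dots\omega_{-2N}$ is trapped. Indeed, otherwise $\omega_{-2N}\dots\omega_{2N}$ would extend to a homoclinic sequence in $\Omega(s,N)$, whose Markov value would lie in $[t-\epsilon_N,s+\epsilon_N]$. Both tails of $\omega$ have Lagrange value at most $t$, so
$$t\in\{1,2\}+T(s,N)+\ell^{-1}(-\infty,3+\rho).$$
There are countably many pairs $(s,N)$, so Proposition \ref{fundamental} and the product inequality give (i).

If moreover $t\in\mathcal{L}$, Lemma \ref{tail} gives a component $\Gamma$ and a sequence $\omega'\in\Gamma$ with $\limsup_{j\to+\infty}\lambda_j(\omega')=t$. We can then take for $\omega$ a limit of shifts of $\omega'$, so that $\omega\in\Gamma$. By the previous paragraph, $\Gamma$ is not the main component, and neither is $\Gamma^*$. Since $t\in\{1,2\}+K(\Gamma)+K(\Gamma^*)$, we obtain (ii) in the same way.

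\medskip

For the other two statements, put $\delta(s,N)=HD(K(\Omega_1(s,N)))$.

\begin{lemma}\label{sandwich}
If $t<s<t'$ belong to $J$, then $D(t)\leq\delta(s,N)\leq D(t')$ for all large $N$.
\end{lemma}

\begin{proof}
The second inequality holds once $s+\epsilon_N<t'$. For the first we may decrease $s$, because $\Omega_1(s,N)$ grows with $s$. So, by \eqref{big}, we may assume that $D(t)>C_0/\abs{\log(s-3)}$. For large $N$, Lemma \ref{tail} covers $\ell^{-1}(-\infty,t)$ by countably many Lipschitz images of the finitely many sets $K(\Gamma)$. One of these sets has dimension at least $D(t)$. By Proposition \ref{fundamental}, it comes from the main component.
\end{proof}

\emph{Proof of} (iii). Let $t\in\mathcal{H}\cap J$, and take homoclinic sequences $\eta_k=\dots11\,u_k\,11\dots$, with $u_k$ finite, such that $m(\eta_k)>3$ and $m(\eta_k)\to t$. The value $m(\eta_k)$ is attained at a digit of $u_k$. Fix $3<t_0<s<t$ and an $N$ with $s+\epsilon_N<t$ and $\delta(s,N)\geq D(t_0)$. At each vertex of the main component, choose a closed path through $\mathbf{1}$. Using the loop at $\mathbf{1}$, give all these paths the same length.

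Fix positive integers $n_1<n_2<\dots$, and modify each $\omega\in\Omega_1(s,N)$ in two steps. First, for every $k$, insert after $\omega_{n_k}$ the closed path chosen at the current vertex. The result is still in $\Omega_1(s,N)$. Second, at one visit of this closed path to $\mathbf{1}$, insert the word $1^ku_k1^{k+2N}$. Call the final sequence $\hat\omega$.

At a digit $1$ we have $\lambda_j(\hat\omega)<3$. At a digit $2$ outside the words $u_k$, the second step did not alter the $N$ digits on either side, so $\lambda_j(\hat\omega)\leq s+\epsilon_N<t$. The maximum of $\lambda_j(\hat\omega)$ over the digits of $u_k$ is $m(\eta_k)+O(2^{-k})$. Hence $[0;\hat\omega_1,\hat\omega_2,\dots]$ has Lagrange value $t$.

The inserted digits occupy a set of positions that does not depend on $\omega$, and this set has density zero if $n_k$ grows fast enough. Deleting them recovers $\omega$. By Lemma \ref{delete},
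$$HD(\ell^{-1}(t))\geq\delta(s,N)\geq D(t_0).$$
Also $HD(\ell^{-1}(t))\leq D(t')$ for every $t'>t$. Letting $t_0$ and $t'$ tend to $t$, we obtain (iii) from the continuity of $D$ and \eqref{big}.

\medskip

\emph{Proof of} (iv). Choose a homoclinic sequence $\eta$ and numbers $s,s'$ with $t<s<m(\eta)<s'<t'$. For large $N$, the sequence $\eta$ belongs to $\Omega_1(s',N)$ but not to its subset $\Omega_1(s,N)$. By Lemmas \ref{strict} and \ref{sandwich}, $D(t)\leq\delta(s,N)<\delta(s',N)\leq D(t')$. \qed

\subsection{Proof of Theorem \ref{teo1}}

By \eqref{asym}, there is $\tau\in(0,t_1-3)$ such that, for $0<\rho\leq\tau$, Theorem \ref{teo3} applies and
\begin{equation}\label{steps}
2C_0/\abs{\log\rho}<d(3+\rho^2)<d(3+\rho).
\end{equation}
Set $a_r=3+\tau^{2^r}$. This sequence decreases to $3$, with $a_1<t_1$ and $d(a_{r+1})<d(a_r)$. Let $\mathcal{B}_r$ consist of the points of $\mathcal{H}\cap(a_{r+1},a_r)$ that are accumulated from the left by $\mathcal{H}$. This discards only countably many points of $\mathcal{H}\cap(a_{r+1},a_r)$.

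By Theorem \ref{teo3}(iii), $\mathcal{B}_r$ is contained in $\mathcal{L}$ and in $\mathcal{L}'$, and $D(t)=HD(\ell^{-1}(t))$ on it. If $t<t'$ belong to $\mathcal{B}_r$, then $(t,t')$ meets $\mathcal{H}$, so $D(t)<D(t')$ by (iv). From (ii) and \eqref{steps} we get
$$HD(((a_{r+1},a_r)\cap\mathcal{L})\setminus\mathcal{B}_r)<d(a_{r+1}).$$
Finally, $d(a_{r+1})<d(a_r)$ implies that $(a_{r+1},a_r)\cap\mathcal{L}$ has dimension $d(a_r)$. By the last display, so does $\mathcal{B}_r$. \qed

\subsection{Proof of Theorem \ref{teo2}}

The spectra agree below $3$, and Theorem \ref{teo3}(iii) gives $(\mathcal{M}\setminus\mathcal{L})\cap J\subset(\mathcal{M}\setminus\mathcal{H})\cap J$. By Theorem \ref{teo3}(i),
$$HD((\mathcal{M}\setminus\mathcal{L})\cap(-\infty,3+\rho))\leq D(3+\rho)+\frac{C_0}{\abs{\log\rho}},$$
and \eqref{asym} gives the stated bound. \qed

\end{document}
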